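\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{A short proof for the final size of the $C_4$-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $C_4$-free process builds a graph on $n$ vertices one edge at a time, each new edge being uniform among the pairs that would not complete a $4$-cycle. Picollelli proved that, with high probability, it ends with maximum degree $O((n\log n)^{1/3})$. We give a short, self-contained proof. It follows four counts, each attached to a single vertex or to two vertices at distance at least three. Bohman and Keevash's analysis of the $H$-free process is not needed, and their matching lower bound for $C_4$ comes out of the same argument.
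\end{abstract}

\section{Introduction}

Fix a graph $H$. The $H$-free process starts from the empty graph on $[n]=\{1,\dots,n\}$ and repeatedly adds an edge, chosen uniformly from the non-edges whose addition creates no copy of $H$. It stops at a maximal $H$-free graph, whose number of edges we denote by $M(H)$.

The problem of estimating $M(H)$ goes back to Erd\H{o}s, Suen and Winkler \cite{ESW}. Bollob\'as and Riordan \cite{BR} and Osthus and Taraz \cite{OT} determined $M(C_4)$ up to logarithmic factors. Following Bohman's work on the triangle-free process \cite{B}, Bohman and Keevash \cite{BK} analyzed the early part of the process for every strictly $2$-balanced $H$. For $C_4$ they showed that the final minimum degree is $\Omega((n\log n)^{1/3})$ with high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$; we abbreviate this to \textbf{w.h.p.}}, and conjectured a matching bound on the maximum degree. This bound was proved by Picollelli \cite{P}, and for all cycles $C_\ell$, $\ell\ge4$, by Warnke \cite{Wa} and Picollelli \cite{P2}. A recent preprint of He \cite{He} treats all strictly $2$-balanced graphs.

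The proofs in \cite{P,Wa,He} have two layers. They quote the estimates of \cite{BK}, and then carry out a further analysis of variables attached to every set of about $(n\log n)^{1/3}$ vertices. For $C_4$ we replace both layers by one short calculation. It gives Picollelli's theorem together with the lower bound of Bohman and Keevash.

\begin{theorem}\label{thm:main}
With high probability, every vertex in the final graph of the $C_4$-free process has degree between $\frac16(n\log n)^{1/3}$ and $500(n\log n)^{1/3}$.
\end{theorem}

\begin{corollary}
With high probability, $M(C_4)=\Theta(n^{4/3}(\log n)^{1/3})$.
\end{corollary}

As in \cite{P}, and before it \cite{OT}, we bound the degrees by showing that, early in the process, every large set of vertices contains two that are joined by a short path. The difference lies in what we track. Let $Y_{uv}$ be the number of neighbors $w$ of $u$ for which $vw$ can still be added. This variable is not among those tracked in \cite{BK}, and it drops to zero as soon as $u$ and $v$ have a common neighbor. However, it behaves regularly while $u$ and $v$ are at distance at least three, and such pairs are all we need. Both the rate at which a given pair becomes forbidden and the rate at which a large set acquires a short path are sums of these $Y_{uv}$. So only $O(n^2)$ variables have to be followed.

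Several ingredients come from earlier work. Our variables are the analogues of the counts of open and partial vertices in \cite{B}, and our use of the differential equations method \cite{W}, with an exponentially growing error function, follows \cite{B,BK}. Claim \ref{clm:paths} is from \cite{P}. Comparison with a denser binomial random graph is used in \cite{Wa} and, through Poisson clocks, in \cite{He}. We prove everything we use, apart from textbook facts about Poisson processes and martingales.

In Section \ref{sec:process} we set up the process, state the main lemma (Lemma \ref{lem:traj}), and deduce Theorem \ref{thm:main}. Section \ref{sec:prelim} contains some facts about short paths, and Section \ref{sec:proof} proves the main lemma.

\section{The $C_4$-free process}\label{sec:process}

\subsection{Definitions and notation}

Throughout, $n$ is sufficiently large, logarithms are natural, and $x=y\pm z$ means $|x-y|\le z$. Let $G$ be a $C_4$-free graph on $[n]$, so that two vertices have at most one common neighbor. A non-edge $uv$ is \textbf{open} if $G+uv$ is $C_4$-free, that is, if no path of length three joins $u$ to $v$. We write $N(u)$ for the neighborhood of $u$, and $R(u)$ for the set of $w$ such that $uw$ is open. A set of vertices is \textbf{separated} if any two of its members are at distance at least three. In particular, a single vertex is separated.

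We set
\[
p=n^{-2/3},\qquad q(t)=e^{-t^3},\qquad \lambda(t)=\frac{p}{q(t)},\qquad T=\frac15(\log n)^{1/3},
\]
and use the error function $\ep(t)=n^{-1/10}e^{10(t+t^3)}$. We often omit the argument $t$. For $0\le t\le T$ we have
\begin{equation}\label{eq:sizes}
q\ge n^{-0.008}\qquad\text{and}\qquad n^{-0.1}\le\ep\le n^{-0.02+o(1)}.
\end{equation}

We run the process in continuous time. Every pair of vertices has an independent Poisson clock of intensity $\lambda(t)$, and a pair is added if its clock rings while it is open. Let $G_t$ be the graph at time $t$, and $G_{t-}$ the graph just before. All clocks have the same intensity, so each new edge is uniform among the open pairs. Since every clock eventually rings, $G_\infty$ is the final graph of the $C_4$-free process.

A \textbf{root} is a pair $(A,B)$ of disjoint vertex sets whose sizes $a=|A|$ and $b=|B|$ satisfy $a\le1$ and $1\le a+b\le2$. For a root, let
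\[
Z_{A,B}=\Big|\bigcap_{u\in A}N(u)\cap\bigcap_{v\in B}R(v)\Big|,
\qquad
z_{A,B}(t)=\frac{Z_{A,B}(G_t)}{np^a\,q(t)^b}.
\]
There are four kinds of root, and the corresponding counts are
\[
|N(u)|,\qquad |R(u)|,\qquad |R(u)\cap R(v)|,\qquad Y_{uv}:=|N(u)\cap R(v)|.
\]
The main lemma says that these counts behave as though each pair were an edge with probability $tp$ and open with probability $q$. Here $t^0=1$, also for $t=0$.

\begin{lemma}\label{lem:traj}
With high probability, for every $t\in[0,T]$ and every root $(A,B)$ such that $A\cup B$ is separated in $G_t$,
\begin{equation}\label{eq:traj}
z_{A,B}(t)=t^a\pm\ep(t).
\end{equation}
\end{lemma}

\subsection{A martingale inequality}

We use the standard exponential martingale bound (compare \cite[Proposition 8.8]{DN}) in the following form.

\begin{lemma}\label{lem:mart}
For each pair $f$, let $\xi_f(s)$, $0\le s\le T$, be a predictable process with $|\xi_f|\le1$. Let $J(t)$ be the sum of $\xi_f(s)$ over all $f$ and $s\le t$ such that the clock of $f$ rings at time $s$. For any $x>0$, with probability at least $1-e^{-x}$,
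\[
J(t)<x+\int_0^t\lambda\sum_f(\xi_f+\xi_f^2)\,ds\qquad\text{for all }t\le T.
\]
\end{lemma}

\begin{proof}
Put $L(t)=\exp\big(J(t)-\int_0^t\lambda\sum_f(e^{\xi_f}-1)\,ds\big)$. If $\Pi_f$ counts the rings of $f$, then $dL=L(s-)\sum_f(e^{\xi_f}-1)(d\Pi_f-\lambda\,ds)$. Thus $L$ is a nonnegative local martingale with $L(0)=1$, and so $\Pr(\sup_t L(t)\ge e^x)\le e^{-x}$. Now use $e^\xi-1\le\xi+\xi^2$ for $|\xi|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\mathcal T$ be the event in Lemma \ref{lem:traj}. On $\mathcal T$, all degrees in $G_T$ are $(\frac15+o(1))(n\log n)^{1/3}$, which gives the lower bound.

Put $k=\lceil240(n\log n)^{1/3}\rceil$. We show that w.h.p.\ no $k$-set is separated in $G_T$. Fix a $k$-set $K$. While $K$ is separated, call $vw$ a \textbf{link} if $w\in N(u)\cap R(v)$ for some distinct $u,v\in K$. Such a $w$ lies outside $K$ and has only one neighbor in $K$, so the link determines $u$ and $v$. On $\mathcal T$, the number of links at time $t\le T$ is therefore
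\[
\sum_{u,v\in K,\ u\ne v}Y_{uv}\ \ge\ k(k-1)(t-\ep)\,qnp.
\]
If the clock of a link rings, then $K$ ceases to be separated.

Let $\xi_f(s)=-1/2$ if $K$ is separated and $f$ is a link in $G_{s-}$, and let $\xi_f(s)=0$ otherwise. Suppose that $\mathcal T$ holds and $K$ is separated in $G_T$, hence at all earlier times. Then $J(T)=0$, while
\[
\int_0^T\lambda\sum_f(\xi_f+\xi_f^2)\,ds
\le-\frac{k(k-1)np^2}{4}\int_0^T(s-\ep(s))\,ds
=-(1.2+o(1))\,k\log n.
\]
By Lemma \ref{lem:mart} with $x=1.1k\log n$, this happens with probability at most $n^{-1.1k}$. There are at most $n^k$ sets $K$, and $\mathcal T$ holds w.h.p., so w.h.p.\ none is separated in $G_T$.

Now let $U$ be the set of neighbors that a vertex $v$ gains after time $T$. The only common neighbor in $G_\infty$ of two members of $U$ is $v$, so they have no common neighbor in $G_T$. In particular $G_T[U]$ has maximum degree at most one, and $U$ contains a set of size at least $|U|/2$ that is separated in $G_T$. Hence $|U|<2k$. The final degree of $v$ is thus at most $(\frac15+o(1))(n\log n)^{1/3}+2k\le500(n\log n)^{1/3}$. \qed

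\section{Preliminaries}\label{sec:prelim}

\subsection{A density bound}

Put $D=n^{0.35}$ and $P=n^{0.05}$. Call a graph \textbf{sparse} if its maximum degree is at most $D$ and any two vertices are joined by at most $P$ paths of length three.

\begin{claim}\label{clm:paths}
In a $C_4$-free graph, distinct paths $uxyv$ and $ux'y'v$ have no edge in common.
\end{claim}

\begin{proof}
A common edge forces $x=x'$, or $y=y'$, or $(x,y)=(y',x')$. Then, respectively, the pair $x,v$, the pair $u,y$, or the pair $u,v$ has two common neighbors.
\end{proof}

\begin{lemma}\label{lem:sparse}
With high probability $G_T$ is sparse, and hence so is $G_t$ for all $t\le T$.
\end{lemma}

\begin{proof}
The pairs whose clocks ring by time $T$ form a binomial random graph containing $G_T$, with edge probability $\rho\le T\lambda(T)=n^{-2/3+0.008+o(1)}$. In this graph, a given vertex has at least $j$ neighbors with probability at most $(n\rho)^j/j!\le(en\rho/j)^j$. Likewise, two given vertices are joined by $j$ edge-disjoint paths of length three with probability at most $(en^2\rho^3/j)^j$. We have $n\rho=o(D)$ and $n^2\rho^3=o(P)$, so for $j=\lceil D\rceil$ and $j=\lceil P\rceil$, respectively, both bounds are below $e^{-P}$. Claim \ref{clm:paths} and a union bound finish the proof.
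\end{proof}

\subsection{The effect of one edge}

In this subsection $G$ is a fixed sparse $C_4$-free graph. For an open pair $uv$, let $C(uv)$ be the set of open pairs $f\ne uv$ such that $G+uv+f$ contains a $C_4$. This relation between $uv$ and $f$ is symmetric. It holds exactly when $G+f$ has a path of length three from $u$ to $v$. Such a path must use $f$, and so is unique by Claim \ref{clm:paths}. Thus $|C(uv)|$ counts the paths $uxyv$ made of two edges and one open pair. Sorting them by whether the open pair is $yv$, $xy$ or $ux$ gives
\begin{equation}\label{eq:C}
|C(uv)|=\sum_{x\in N(u)}(Y_{xv}-1)+\sum_{x\in N(u)}Y_{vx}+\sum_{y\in N(v)}(Y_{yu}-1),
\end{equation}
where the terms $-1$ exclude $y=u$ and $x=v$. In particular $|C(uv)|\le3D^2$.

Since $uv$ is open, no $x\in N(u)$ has a common neighbor with $v$, and at most one $x\in N(u)$ is adjacent to $v$. The same holds with $u$ and $v$ exchanged. Hence \emph{in each sum in \eqref{eq:C}, all but at most one of the terms are indexed by a separated pair}.

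Given a separated set $S$, call an open pair $f$ \textbf{safe} if $S$ is still separated in $G+f$. If $|S|=1$, all open pairs are safe.

\begin{lemma}\label{lem:safe}
Let $S=\{u,v\}$ be a separated set of size two.
\begin{enumerate}
\item[(a)] At most $2D+1$ open pairs are not safe.
\item[(b)] If $w\in R(u)\cap R(v)$, then $uw$ is safe and $uw\notin C(vw)$.
\item[(c)] If $w\in R(u)\cap R(v)$, then $C(uw)\cap C(vw)$ contains at most $DP+1$ safe pairs.
\item[(d)] Adding a safe pair removes at most $P$ vertices from $N(u)\cap R(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An open pair that is not safe is $uv$, or joins $u$ to $N(v)$, or joins $v$ to $N(u)$.

(b) The pair $uw$ is not of these forms. A path of length three from $v$ to $w$ that uses $uw$ would be $vxuw$, making $x$ a common neighbor of $u$ and $v$ in $G$.

(c) Let $f$ be such a pair. Then $G+f$ has paths $uxyw$ and $vx'y'w$, both using $f$, and $\{u,x\}\cap\{v,x'\}=\emptyset$ because $f$ is safe. If $w\in f$, then $f=yw=y'w$, and $xyx'v$ is a path in $G$ from a neighbor of $u$ to $v$. This leaves at most $DP$ choices for $f$. If $w\notin f$, then $f$ contains both $x$ and $x'$, so $y=x'$ and $y'=x$. Now $x$ is the unique common neighbor of $u$ and $w$ in $G$, and $x'$ is that of $v$ and $w$. This leaves one choice.

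(d) Suppose the safe pair $f$ removes $w$. As $vw$ is not safe, $f\in C(vw)$, so $G+f$ has a path $vxyw$ using $f$. Since $f$ is safe, $u\notin\{x,y\}$. If $v\in f$, then $f$ determines $x$, and $xywu$ is one of at most $P$ paths of length three from $x$ to $u$ in $G$. Otherwise $y$ is one of the two ends of $f$, and $w$ is the unique common neighbor of $y$ and $u$ in $G+f$. This allows at most $2\le P$ vertices $w$.
\end{proof}

\section{Proof of Lemma \ref{lem:traj}}\label{sec:proof}

Call a time $t\le T$ \textbf{good} if $G_t$ is sparse and \eqref{eq:traj} holds for every root with $A\cup B$ separated in $G_t$. Fix a root $(A,B)$, and write $S=A\cup B$, $Z=Z_{A,B}$ and $z=z_{A,B}$. When $S$ is separated and $f$ is safe, let $Z^+(f)$ and $Z^-(f)$ be the numbers of vertices that begin and cease to be counted by $Z$ if $f$ is added. In all other cases let $Z^\pm(f)=0$. Put
\[
z^\pm(f)=\frac{Z^\pm(f)}{np^aq^b}.
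\]

\subsection{Trend}

Suppose that $t$ is good and $S$ is separated in $G_t$. We first estimate $|C(e)|$ for an open pair $e$. Each sum in \eqref{eq:C} has $(t\pm\ep)np$ terms. All but at most one of them equal $(t\pm\ep)qnp+O(1)$, and the remaining one is $O(D)$. As $(t+\ep)np\le D$, each sum is $(t^2\pm(2t\ep+\ep^2))qn^2p^2+O(D)$. Now $\lambda qn^2p^2=1$, and \eqref{eq:sizes} gives $\ep=o(1)$ and $\lambda DP\le n^{-1/4}=o(\ep)$. Therefore
\begin{equation}\label{eq:Cest}
\lambda|C(e)|=3t^2\pm(6t+o(1))\ep.
\end{equation}

\emph{Gains.} If $a=0$, then $Z$ gains no vertices. If $A=\{u\}$, a vertex $w$ can be gained only when $f=uw$ and $w$ is counted by $Z_{\emptyset,S}$. Conversely, for each such $w$, the pair $uw$ is safe and adding it does gain $w$ (by Lemma \ref{lem:safe}(b) when $b=1$). Hence
\begin{equation}\label{eq:gain}
\lambda\sum_fz^+(f)=a\,z_{\emptyset,S}=a(1\pm\ep).
\end{equation}

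\emph{Losses.} A vertex $w$ counted by $Z$ is lost exactly when $f\in C(vw)\cup\{vw\}$ for some $v\in B$. By Lemma \ref{lem:safe}(a) and (c), the number of safe $f$ with this property is $\sum_{v\in B}(|C(vw)|+O(DP))$. Summing over $w$ and using \eqref{eq:Cest}, we get
\begin{equation}\label{eq:loss}
\lambda\sum_fz^-(f)=bz\big(3t^2\pm(6t+1)\ep\big).
\end{equation}

Between jumps, the normalization makes $z$ grow at rate $3bt^2z$, which cancels the main term of \eqref{eq:loss}. So consider the drift
\[
\mu=3bt^2z+\lambda\sum_f\big(z^+(f)-z^-(f)\big).
\]
By \eqref{eq:traj}, $bz\le3$ if $a=0$ and $bz\le t+1$ if $a=1$. Thus \eqref{eq:gain} and \eqref{eq:loss} give
\begin{equation}\label{eq:drift}
|\mu-a|\le\big(1+(3+t)(6t+1)\big)\ep\le(10+30t^2)\ep=\ep'(t).
\end{equation}
They also give
\begin{equation}\label{eq:total}
\lambda\sum_f\big(z^+(f)+z^-(f)\big)=O(1+t^3).
\end{equation}

\subsection{Boundedness}

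Here we need only that the current graph is sparse and that $t\le T$. We always have $Z^+(f)\le1$. If $a=0$, then $Z^-(f)\le|C(f)|+1\le4D^2$. If $a=1$, then $Z^-(f)\le P$, by Lemma \ref{lem:safe}(d) when $b=1$ and trivially when $b=0$. So by \eqref{eq:sizes},
\begin{equation}\label{eq:jump}
|z^+(f)-z^-(f)|\le\max\Big\{\frac{4D^2}{nq^2},\frac{P}{npq}\Big\}\le n^{-1/4}.
\end{equation}

\subsection{Concentration}

Let $\tau$ be the infimum of the times in $[0,T]$ that are not good, with $\tau=T$ if there are none. For $0<s\le\tau$, let $\zeta_f(s)$ be the value of $z^+(f)-z^-(f)$ at time $s$ in the graph $G_{s-}$. For other $s$, let $\zeta_f(s)=0$. These processes are predictable. Define
\[
W(t)=\sum_{\substack{(f,s):\ s\le t,\\ f\text{ rings at }s}}\zeta_f(s)\ -\ \int_0^t\lambda\sum_f\zeta_f\,ds.
\]
By \eqref{eq:total} and \eqref{eq:jump}, we have $|\zeta_f|\le n^{-1/4}$ and
\[
\int_0^T\lambda\sum_f\zeta_f^2\,ds=O(n^{-1/4}T^4)\le n^{-1/4}\log^2n.
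\]
Apply Lemma \ref{lem:mart} with $x=\log^2n$, once to $n^{1/8}\zeta_f$ and once to $-n^{1/8}\zeta_f$. With probability at least $1-2e^{-\log^2n}$, this yields
\begin{equation}\label{eq:W}
|W(t)|\le2n^{-1/8}\log^2n\qquad\text{for all }t\le T.
\end{equation}
There are $O(n^2)$ roots, so w.h.p.\ \eqref{eq:W} holds for all of them and, by Lemma \ref{lem:sparse}, $G_T$ is sparse. Assume both.

Consider any root for which $S$ is separated in $G_\tau$. Then $S$ was separated at all earlier times, and every edge added up to time $\tau$ was safe. Consequently
\[
z(\tau)=z(0)+W(\tau)+\int_0^\tau\mu\,ds.
\]
Initially $z(0)=1-b/n$ if $a=0$, and $z(0)=0$ if $a=1$. The derivative of $t^a$ is $a$ in both cases, and all times before $\tau$ are good. So \eqref{eq:drift} and \eqref{eq:W} give
\[
|z(\tau)-\tau^a|\le\frac2n+2n^{-1/8}\log^2n+\ep(\tau)-\ep(0)<\ep(\tau),
\]
because $\ep(0)=n^{-1/10}$. Thus $\tau$ is good, with strict inequality in every instance of \eqref{eq:traj}. The graph is constant for a short time after $\tau$. If $\tau<T$, then by continuity all times slightly larger than $\tau$ would be good too, contrary to the definition of $\tau$. Hence $\tau=T$, and every time in $[0,T]$ is good. \qed

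\end{document}
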